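# A short uniform proof of the Clifford algebra analogue of Cartan's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvert, Grizelj, Krutov and Pandžić described the $\mathfrak k$-invariants in the Clifford algebra $\mathrm{Cl}(\mathfrak p)$ for every symmetric pair $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with $\mathfrak g$ simple, except $(\mathfrak e_6,\mathfrak{sp}_8)$. We give a short proof that uses no classification and includes that pair. The Dirac element produces invariants whose Harish-Chandra projections are gradients of invariant polynomials. A degree count against the volume element then shows that these invariants, once orthonormalized, are primitive.

## 1. The theorem

Let $\mathfrak g$ be a complex semisimple Lie algebra with an involution $\theta$ and eigenspace decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. We identify spaces with their duals by the Killing form $B$. (For simple $\mathfrak g$, choosing another invariant form amounts to rescaling $\mathfrak p$.)

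The algebra $\mathrm{Cl}(\mathfrak p)$ has relations $xy+yx=2B(x,y)$. We identify it with $\bigwedge\mathfrak p$ as a vector space by skew-symmetrization. It thus has a grading, and the Clifford product respects the associated filtration. Let $\tilde B(u,v)$ be the degree zero part of the contraction $\iota_uv$. On monomials in an orthonormal basis one sees that this is also the degree zero part of $uv$.

The primitive space $P_\wedge(\mathfrak g)$ is the orthogonal complement of $((\bigwedge^+\mathfrak g)^{\mathfrak g})^2$ in $(\bigwedge^+\mathfrak g)^{\mathfrak g}$. Let $P$ be its image under the projection $\bigwedge\mathfrak g\to\bigwedge\mathfrak p$. We filter $\mathrm{Cl}(P,\tilde B)$ using the grading of $P$.

Let $S$ be the direct sum of the (one or two) simple $\mathrm{Cl}(\mathfrak p)$-modules. It is a $\mathfrak k$-module through the homomorphism
$$\alpha:U(\mathfrak k)\to\mathrm{Cl}(\mathfrak p),\qquad \alpha(\xi)=\tfrac14\sum_i[\xi,e_i]\,e_i\quad(\xi\in\mathfrak k),$$
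where $e_1,\dots,e_n$ is an orthonormal basis of $\mathfrak p$. Let $\Pr(S)$ be the span of the projections onto its $\mathfrak k$-isotypic components.

Fix a Cartan subalgebra $\mathfrak t\subset\mathfrak k$. Let $W_{\mathfrak g}\supset W_{\mathfrak k}$ be the Weyl groups of $(\mathfrak g,\mathfrak t)$ and $(\mathfrak k,\mathfrak t)$. Fix compatible positive systems with half-sums $\rho$ and $\rho_{\mathfrak k}$, counting multiplicities. Grade $R=\mathbb C[\mathfrak t^*]^{W_{\mathfrak k}}$ by twice the polynomial degree. Let $I_\rho$ and $I_+$ be the ideals of $R$ generated by the $W_{\mathfrak g}$-invariants vanishing at $\rho$ and at $0$, respectively.

**Theorem.** *The following hold for every pair $(\mathfrak g,\theta)$.*

**(a)** *The inclusion of $P$ extends to an injective filtered algebra homomorphism $\mathrm{Cl}(P,\tilde B)\to\mathrm{Cl}(\mathfrak p)^{\mathfrak k}$. If the pair comes from a compact symmetric pair $(G,K)$ with $G$ connected, the image lies in $\mathrm{Cl}(\mathfrak p)^K$, and equals it when $S$ has only one $\mathfrak k$-type. For $(SU(2\ell),SO(2\ell))$ the image is $\mathrm{Cl}(\mathfrak p)^{O(2\ell)}$.*

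**(b)** *Multiplication is an isomorphism of filtered algebras $\mathrm{Cl}(P,\tilde B)\otimes\Pr(S)\cong\mathrm{Cl}(\mathfrak p)^{\mathfrak k}$.*

**(c)** *There is an isomorphism of filtered algebras $R/I_\rho\cong\Pr(S)$.*

**(d)** *We have $\operatorname{gr}I_\rho=I_+$, and passing to associated graded algebras gives $\bigwedge P\otimes R/I_+\cong(\bigwedge\mathfrak p)^{\mathfrak k}$.*

### Earlier work

Part (d) is the classical theorem of H. Cartan [Ca]. Kostant [Ko2] proved the group case $(\mathfrak g\oplus\mathfrak g,\mathfrak g)$. Han [Ha] gave a decomposition of $\mathrm{Cl}(\mathfrak p)$ when $S$ has one $\mathfrak k$-type.

For simple $\mathfrak g$ and $(\mathfrak g,\mathfrak k)\ne(\mathfrak e_6,\mathfrak{sp}_8)$, the theorem is due to Calvert, Grizelj, Krutov and Pandžić [CGKP2, Theorem 1.1]. Theirs is the only earlier proof I know, and it follows the classification. The equal rank pairs and the odd real Grassmannians are taken from [CGKP1, CNP]. The other four families are treated by comparing transgressions in the commutative, quantum and noncommutative Weil algebras, each in absolute and relative form. That argument also needs a relative transgression theorem, whose proof includes checks for each family.

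### What is new

The proof below treats all pairs at once, including $(\mathfrak e_6,\mathfrak{sp}_8)$. It has two new steps.

1. A $\theta$-odd central element $z_f\in U(\mathfrak g)$ can be written as $DC+CD$, where $D$ is the Dirac element. Differentiating the Harish-Chandra projection of this equation gives an invariant of $\mathrm{Cl}(\mathfrak p)$ that projects to $\nabla f(\rho)$. The Clifford relations follow.
2. The volume element is a product of such invariants and an element of $\Pr(S)$. The degree bounds on the factors add up to exactly $\dim\mathfrak p$. This forces the invariants to be homogeneous and gives all the statements about filtrations.

We use no result of [CGKP1, CGKP2, CNP]. Nor do we use the theorems of Cartan, Kostant or Hopf–Koszul–Samelson, or the classical transgression theorem. As a by-product, Section 5 gives a short proof of Kostant's Clifford algebra conjecture and its relative version.

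Several ingredients are borrowed, and we reprove them. The decomposition of $S$ and the formula for $D^2$ are Parthasarathy's [Pa]. The equation $z_f=DC+CD$ is a case of the theorem of Huang and Pandžić [HP]. Harish-Chandra projections of the kind we use appear in [AMe, Ba, CGKP2]. The description of $\Pr(S)$ through the centre of $U(\mathfrak k)$ follows [CNP]. Rohr [Ro1] used Harish-Chandra projections and gradients to find Clifford relations in a different algebra, the cohomology of a quotient of the quantum Weil algebra.

## 2. Preliminaries

### Standard facts

Besides the Poincaré–Birkhoff–Witt theorem and basic facts on spin modules and highest weights, we use three textbook results.

**(F1)** [Kn, Ch. VI; St, §1] The centralizer of $\mathfrak t$ in $\mathfrak g$ is a Cartan subalgebra $\mathfrak h=\mathfrak t\oplus\mathfrak a$, with $\mathfrak a\subset\mathfrak p$. Positive systems for $(\mathfrak g,\mathfrak t)$ correspond to $\theta$-stable positive systems for $(\mathfrak g,\mathfrak h)$, with the same half-sum. Restriction to $\mathfrak t$ identifies the centralizer of $\theta$ in the Weyl group of $(\mathfrak g,\mathfrak h)$ with $W_{\mathfrak g}$. In particular, $W_{\mathfrak g}$ acts orthogonally on $\mathfrak a$.

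**(F2)** (Chevalley, Harish-Chandra [Bo, V §5 and VIII §8].) Let $\mathfrak l$ be a reductive Lie algebra with Cartan subalgebra $\mathfrak c$. Restriction identifies $\mathrm{Sym}(\mathfrak l)^{\mathfrak l}$ with the Weyl group invariants on $\mathfrak c$. This is a polynomial algebra on $\dim\mathfrak c$ homogeneous generators $f_j$, with $\sum_j(2\deg f_j-1)=\dim\mathfrak l$. Their gradients at any regular point of $\mathfrak c$ form a basis of $\mathfrak c$.

There is an algebra isomorphism $f\mapsto z_f$ from this algebra onto the centre of $U(\mathfrak l)$, and $z_f$ has symbol $f$ if $f$ is homogeneous. For any positive system, with half-sum $\rho'$, the Harish-Chandra projection of $z_f$ is the function $\mu\mapsto f(\mu+\rho')$.

**(F3)** [BH, §3.6] Take a polynomial algebra on $s$ generators of positive degrees $a_i$. Suppose its quotient by $s$ homogeneous elements of positive degrees $b_i$ is finite-dimensional. Then the quotient has top degree $\sum b_i-\sum a_i$. Its top-degree part is a line contained in every nonzero ideal.

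### The Jacobi identity

Let $\lambda:\mathrm{Sym}(\mathfrak g)\to\bigwedge\mathfrak p$ be the algebra homomorphism that kills $\mathfrak p$ and agrees with $\alpha$ on $\mathfrak k$. Thus
$$\lambda(\xi)=-\tfrac14\sum_{i,j}B(\xi,[e_i,e_j])\,e_i\wedge e_j .$$
Let $(\xi_l)$ be an orthonormal basis of $\mathfrak k$. Since $[\mathfrak p,\mathfrak p]\subset\mathfrak k$, the Jacobi identity gives
$$\sum_l\lambda(\xi_l)\wedge\lambda(\xi_l)=\tfrac1{16}\sum_{i,j,k,m} B(e_i,[e_j,[e_k,e_m]])\,e_i\wedge e_j\wedge e_k\wedge e_m=0 .$$
We contract this with $x\in\mathfrak p$. We also note that the Clifford square of a bivector is its exterior square plus a scalar. This gives
$$\sum_l\lambda(\xi_l)\wedge[\xi_l,x]=0,\qquad \sum_l\alpha(\xi_l)^2\in\mathbb C. \tag{1}$$

### Harish-Chandra projections

Put $J=\mathrm{Cl}(\mathfrak p)^{\mathfrak k}$, the commutant of $\alpha(\mathfrak k)$, and put $\mathcal U=U(\mathfrak g)\otimes\mathrm{Cl}(\mathfrak p)$. Let $W^1$ be the set of $w\in W_{\mathfrak g}$ for which $w\rho$ is $\mathfrak k$-dominant. For $w\in W^1$, the regular element $w\rho$ defines triangular decompositions
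$$\mathfrak g=\mathfrak n_w^-\oplus\mathfrak h\oplus\mathfrak n_w^+,\qquad \mathfrak p=\mathfrak p_w^-\oplus\mathfrak a\oplus\mathfrak p_w^+ .$$

The algebra $\mathcal U$ has a basis of monomials in weight vectors, with negative factors on the left and positive factors on the right. A monomial of $\mathfrak t$-weight zero has a positive factor if and only if it has a negative one. The weight zero monomials having such factors therefore span a two-sided ideal of $\mathcal U^{\mathfrak t}$. Discarding them defines an algebra homomorphism
$$\mathrm{hc}_w:\mathcal U^{\mathfrak t}\to\mathrm{Sym}(\mathfrak h)\otimes\mathrm{Cl}(\mathfrak a).$$
We regard its values as polynomial maps $\mathfrak h\to\mathrm{Cl}(\mathfrak a)$. It sends $J$ into $\mathrm{Cl}(\mathfrak a)$.

Applying (F2) to $\mathfrak k$, we also get a filtered homomorphism $\gamma:R\to J$, $\gamma(b)=\alpha(z_b)$. Its image is central in $J$.

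**Lemma 1.** *The homomorphism $\mathrm{hc}=(\mathrm{hc}_w):J\to\bigoplus_{w\in W^1}\mathrm{Cl}(\mathfrak a)$ is injective. Moreover,*
$$\mathrm{hc}_w(\gamma(b))=b(w\rho),\qquad \gamma(R)=\Pr(S),\qquad \mathrm{hc}(\Pr(S))=\textstyle\bigoplus_{w\in W^1}\mathbb C .$$

*Proof.* Let $S_w\subset S$ be the subspace killed by $\mathfrak p_w^+$. The usual construction of spin modules gives $S=\bigwedge\mathfrak p_w^-\otimes S_w$. Here $S_w$ is a faithful $\mathrm{Cl}(\mathfrak a)$-module of $\mathfrak t$-weight $w\rho-\rho_{\mathfrak k}$. Every weight of $S$ is thus $w\rho-\rho_{\mathfrak k}-\sigma$, where $\sigma$ is a sum of weights of $\mathfrak p_w^+$, and $\sigma=0$ only on $S_w$. In particular, $S_w$ consists of $\mathfrak k$-highest vectors.

Conversely, let $\mu$ be a highest weight of $S$, and put $\nu=\mu+\rho_{\mathfrak k}$. By (1), the Casimir element of $\mathfrak k$ acts on $S$ by a scalar, so $|\nu|=|\rho|$. Choose $w\in W_{\mathfrak g}$ so that $\nu$ lies in the closed chamber containing $w\rho$. Since $\nu$ is strictly $\mathfrak k$-dominant, $w\in W^1$. Then $w\rho=\nu+\sigma$ with $B(\nu,\sigma)\ge0$, and comparing norms gives $\sigma=0$. Hence $\bigoplus_wS_w$ is the whole space of highest vectors.

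An element $u\in J$ acts on $S_w$ as $\mathrm{hc}_w(u)$. If $\mathrm{hc}(u)=0$, then $u$ kills all highest vectors. It therefore kills $S$, so $u=0$.

Finally, $\gamma(b)$ acts by $b(w\rho)$ on the isotypic component generated by $S_w$. The points $w\rho$, $w\in W^1$, lie in distinct $W_{\mathfrak k}$-orbits, so these values can be prescribed arbitrarily. ∎

## 3. Invariants from the Dirac element

For $f\in\mathrm{Sym}(\mathfrak g)^{\mathfrak g}$, let $\partial_if$ be the derivative along $e_i$ and let $\nabla f$ be the gradient of $f|_{\mathfrak h}$. Put
$$\phi_f=\sum_i e_i\wedge\lambda(\partial_if).$$
This is the relative form of Chevalley's transgression formula. Note that $\nabla f$ maps $\mathfrak t$ into $\mathfrak a$ if $\theta f=-f$, and into $\mathfrak t$ if $\theta f=f$.

**Lemma 2.** *Let $f\in\mathrm{Sym}^{m+1}(\mathfrak g)^{\mathfrak g}$ satisfy $\theta f=-f$. There is an odd element $\Phi_f\in J$ of degree at most $2m+1$ such that*

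1. *its component of degree $2m+1$ is $c_m\phi_f$, where $c_m=\int_0^1(1-s^2)^m\,ds>0$;*
2. *$\mathrm{hc}_w(\Phi_f)=\nabla f(w\rho)$ for all $w\in W^1$.*

*Proof.* In $\mathcal U$, write $\hat y=y\otimes1$ for $y\in\mathfrak g$, $x=1\otimes x$ for $x\in\mathfrak p$, and $\tilde\xi=\hat\xi+\alpha(\xi)$ for $\xi\in\mathfrak k$. Then $\mathcal U^{\mathfrak k}$ is the commutant of the $\tilde\xi$. Give $\mathcal U$ the parity of its Clifford factor, and let $\theta$ act on both factors.

The Dirac element $D=\sum_i\hat e_ie_i$ is invariant under $\mathfrak k$ and $\theta$. It satisfies
$$D^2=\sum_i\hat e_i^{\,2}-2\sum_l\hat\xi_l\,\alpha(\xi_l)=\mathrm{Cas}_{\mathfrak g}-\sum_l\tilde\xi_l^{\,2}+\sum_l\alpha(\xi_l)^2 .$$
By (1), the supercommutator $d=[D,\cdot\,]$ therefore has square zero on $\mathcal U^{\mathfrak k}$.

*A homotopy.* Filter $\mathcal U$ by $\deg\hat y=2$ and $\deg x=1$. Then $\operatorname{gr}\mathcal U=\mathrm{Sym}(\mathfrak g)\otimes\bigwedge\mathfrak p$ is the free supercommutative algebra on the $e_i$, $\hat e_i$ and $\tilde\xi_l$. On it, $d$ induces the degree one derivation $\bar d$ with
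$$\bar dx=2\hat x,\qquad \bar d\tilde\xi=0,\qquad \bar d\hat x=-\sum_l\hat\xi_l\,[\xi_l,x]=-\sum_l\tilde\xi_l\,[\xi_l,x]$$
for $x\in\mathfrak p$ and $\xi\in\mathfrak k$. The last equality is (1).

Define an odd derivation $\kappa$ of $\operatorname{gr}\mathcal U$ by $\kappa\hat x=x/2$ and $\kappa x=\kappa\tilde\xi=0$. It commutes with $\mathfrak k$ and $\theta$. The derivation $L=\bar d\kappa+\kappa\bar d$ fixes $x$ and $\hat x$ and kills $\tilde\xi$. So $L$ counts the factors $x$ and $\hat x$, and it commutes with $\bar d$ and $\kappa$. Since $\theta=(-1)^L$, the operator $L$ is invertible on the $\theta$-odd part.

*Construction of $\Phi_f$.* Let $u\in\mathcal U^{\mathfrak k}$ be even, with $\theta u=-u$ and $du=0$. Its symbol $\bar u$ satisfies $\bar d\bar u=0$, so $\bar u=\bar d(L^{-1}\kappa\bar u)$. Symmetrization lifts $L^{-1}\kappa\bar u$ to an odd element $v\in\mathcal U^{\mathfrak k}$ with $\theta v=-v$. Then $u-dv$ has the same properties as $u$ and smaller degree. By induction, $u=dC$ for an odd $C\in\mathcal U^{\mathfrak k}$ with symbol $L^{-1}\kappa\bar u$.

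This applies to the central element $u=z_f\otimes1$. Indeed, $\theta z_f=z_{\theta f}=-z_f$, because $\theta$ preserves $\mathfrak h$ and a positive system. We obtain
$$z_f=DC+CD, \tag{2}$$
where $C$ has degree $2m+1$ and symbol $L^{-1}\kappa f$. Let $\varepsilon:\mathcal U\to\mathrm{Cl}(\mathfrak p)$ be the homomorphism given by the augmentation of $U(\mathfrak g)$. Put $\Phi_f=2\varepsilon(C)$.

*Proof of 1.* We work in $\operatorname{gr}\mathcal U$, where $\hat\xi=\tilde\xi-\lambda(\xi)$. Thus $\kappa\hat\xi=0$, and so $2\kappa f=\sum_ie_i\,\partial_if$. For $s>0$, the algebra homomorphism $\varepsilon\circ s^L$ sends
$$x\mapsto sx,\qquad \hat x\mapsto0,\qquad \hat\xi\mapsto(1-s^2)\lambda(\xi).$$
Since $\partial_if$ has polynomial degree $m$,
$$\varepsilon L^{-1}(2\kappa f)=\int_0^1\varepsilon\, s^L(2\kappa f)\,\frac{ds}s=c_m\phi_f .$$

*Proof of 2.* Put $F=\mathrm{hc}_w(C)$. This is a polynomial map from $\mathfrak h$ to the odd part of $\mathrm{Cl}(\mathfrak a)$, and $2F(0)=\mathrm{hc}_w(\Phi_f)$. Writing $D$ in dual bases of weight vectors shows that $\mathrm{hc}_w(D)$ is the orthogonal projection $\mathfrak h\to\mathfrak a\subset\mathrm{Cl}(\mathfrak a)$.

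Apply $\mathrm{hc}_w$ to (2) and evaluate at $sx$, with $x\in\mathfrak a$:
$$f(w\rho+sx)=s\big(xF(sx)+F(sx)x\big)=2s\,\iota_xF(sx).$$
Differentiating at $s=0$ gives $B(x,\nabla f(w\rho))=\iota_x\mathrm{hc}_w(\Phi_f)$. So the odd element $\mathrm{hc}_w(\Phi_f)-\nabla f(w\rho)$ of $\mathrm{Cl}(\mathfrak a)$ is killed by every contraction, and is therefore zero. ∎

## 4. Proof of the theorem

Choose homogeneous free generators $f_j$ of $\mathrm{Sym}(\mathfrak g)^{\mathfrak g}$ that are $\theta$-eigenvectors and are real on the real span of the roots. To do so, take a $\theta$-stable graded complement to the decomposables among the real Weyl group invariants of positive degree. Write $\deg f_j=m_j+1$ and $n_j=2m_j+1$.

By (F2), the vectors $\nabla f_j(\rho)$ form a basis of $\mathfrak h$. The $\theta$-odd generators give vectors in $\mathfrak a$, and the others give vectors in $\mathfrak t$. So exactly $r=\dim\mathfrak a$ generators are $\theta$-odd. Number them $f_1,\dots,f_r$, with $m_1\le\dots\le m_r$, and put
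$$P'=\operatorname{span}(\phi_{f_1},\dots,\phi_{f_r}).$$
Steps 1–4 prove (b)–(d) with $P'$ in place of $P$. Step 5 shows that $P'=P$.

### Step 1. Clifford relations

The form $B$ is positive definite on the real span of the roots. Apply the Gram–Schmidt process to $\nabla f_1(\rho),\dots,\nabla f_r(\rho)$. This gives an orthonormal basis $v_j=\sum_{i\le j}t_{ji}\nabla f_i(\rho)$ of $\mathfrak a$, with $t_{jj}\neq0$. Put
$$\Phi_j=\sum_{i\le j}t_{ji}\Phi_{f_i}\qquad(1\le j\le r).$$
By Lemma 2, $\deg\Phi_j\le n_j$. The degree $n_j$ components of the $\Phi_j$ are related to the $\phi_{f_j}$ by an invertible triangular matrix, so they span $P'$.

Since $\nabla f_i(w\rho)=w\nabla f_i(\rho)$, we have $\mathrm{hc}_w(\Phi_j)=wv_j$. For each $w$, these vectors form an orthonormal basis of $\mathfrak a$. Lemma 1 now gives
$$\Phi_i\Phi_j+\Phi_j\Phi_i=2\delta_{ij}. \tag{3}$$
It also shows that the $\Phi_j$ and $\Pr(S)$ generate $J$, because their images generate $\bigoplus_w\mathrm{Cl}(\mathfrak a)$.

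### Step 2. A degree bound for $\Pr(S)$

Let $I_0\subset R$ be the ideal generated by the $\dim\mathfrak t$ polynomials $f_j|_{\mathfrak t}$ with $j>r$. The $f_j$ with $j\le r$ vanish on $\mathfrak t$, and the only common zero of all the $f_j$ in $\mathfrak h$ is $0$. Hence $R/I_0$ is finite-dimensional. By (F3), and (F2) for $\mathfrak k$ and $\mathfrak g$, its top degree is
$$N=\sum_{j>r}n_j-\dim\mathfrak k=n-\sum_{j\le r}n_j,\qquad\text{where } n=\dim\mathfrak p. \tag{4}$$

A homogeneous $W_{\mathfrak g}$-invariant $b$ of positive degree is the leading term of $b-b(\rho)\in I_\rho$. Therefore
$$I_0\subset I_+\subset\operatorname{gr}I_\rho. \tag{5}$$
So every class in $R/I_\rho$ has a representative of degree at most $N$. By Lemma 1, $\gamma$ kills $I_\rho$. Thus every element of $\Pr(S)$ equals $\gamma(b)$ for some $b$ with $\deg b\le N$.

### Step 3. The volume element

Consider $\omega=e_1\cdots e_n\in J$. Let $(x_k)$ and $(y_k)$ be dual bases of weight vectors in $\mathfrak p_w^+$ and $\mathfrak p_w^-$. Since $x_k\wedge y_k=1-y_kx_k$, the element $\omega$ is a multiple of $v_1\cdots v_r\prod_k(1-y_kx_k)$. Thus $\mathrm{hc}_w(\omega)$ is a multiple of $v_1\cdots v_r=\pm\mathrm{hc}_w(\Phi_1\cdots\Phi_r)$. By Lemma 1 and Step 2,
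$$\omega=\Phi_1\cdots\Phi_r\,\gamma(b)\qquad\text{for some } b\in R\text{ with }\deg b\le N. \tag{6}$$

For $E\subset\{1,\dots,r\}$, let $\Phi_E$ be the ordered product of the $\Phi_j$ with $j\in E$, and put $n_E=\sum_{j\in E}n_j$. By (3) and (6),
$$\omega\,\Phi_E=\pm\,\Phi_{E^c}\,\gamma(b).$$
By (4), the right side has degree at most $n-n_E$. Multiplication by $\omega$ maps $\bigwedge^k\mathfrak p$ bijectively onto $\bigwedge^{n-k}\mathfrak p$. So $\Phi_E$ has no component of degree below $n_E$. It has none above $n_E$ either. Hence
$$\Phi_E\text{ is homogeneous of degree }n_E,\quad\text{and so}\quad \Phi_E=\textstyle\bigwedge_{j\in E}\Phi_j. \tag{7}$$

In particular, the $\Phi_j$ span $P'$. Moreover, $\Phi_E\Phi_{E'}=\pm\Phi_{E\triangle E'}$ has no degree zero part unless $E=E'$. So the $\Phi_E$ are $\tilde B$-orthogonal, with $\tilde B(\Phi_E,\Phi_E)=\pm1$, and the $\Phi_j$ form an orthonormal basis of $P'$.

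### Step 4. The isomorphisms

By Steps 1–3, the inclusion of $P'$ and the map $\gamma$ define a surjective filtered algebra homomorphism
$$\Psi:\mathrm{Cl}(P',\tilde B)\otimes R/I_\rho\to J .$$
Using (5), consider the composite of graded algebra homomorphisms
$$\textstyle\bigwedge P'\otimes R/I_0\ \twoheadrightarrow\ \bigwedge P'\otimes R/\operatorname{gr}I_\rho\ \xrightarrow{\ \operatorname{gr}\Psi\ }\ (\bigwedge\mathfrak p)^{\mathfrak k}.$$
By (4), the first algebra has top degree $n$. Every nonzero ideal in it contains the top-degree line: multiply a nonzero element by a suitable exterior monomial to reach $\bigwedge^rP'\otimes R/I_0$, and then use (F3).

Taking components of degree $n$ in (6) shows that the composite maps this line onto $\mathbb C\omega$. The composite is therefore injective.

It follows that $I_0=I_+=\operatorname{gr}I_\rho$ and that $\operatorname{gr}\Psi$ is injective. So $\Psi$ preserves the filtration degree of every nonzero element. Being surjective, it is an isomorphism of filtered algebras. Its restriction to $R/I_\rho$ gives (c). Then $\Psi$ gives (b) and $\operatorname{gr}\Psi$ gives (d), both for $P'$.

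### Step 5. The space $P'$ is the primitive space

Let $(u_k)$ be an orthonormal basis of $\mathfrak g$. Let $\lambda_{\mathfrak g}:\mathrm{Sym}(\mathfrak g)\to\bigwedge\mathfrak g$ be the homomorphism with $\lambda_{\mathfrak g}(y)=\frac14\sum_k[y,u_k]\wedge u_k$. Put
$$\psi_j=\sum_ku_k\wedge\lambda_{\mathfrak g}(\partial_{u_k}f_j)\qquad(1\le j\le\dim\mathfrak h).$$

Apply Steps 1–4 to $\mathfrak g\oplus\mathfrak g$, with the involution exchanging the summands and the generators $f_j\otimes1\pm1\otimes f_j$. Identify its $(-1)$-eigenspace isometrically with $\mathfrak g$ by $y\mapsto(y,-y)/\sqrt2$. For this pair, $\lambda(y,0)=\lambda(0,y)=\frac12\lambda_{\mathfrak g}(y)$, so
$$\phi_{f_j\otimes1-1\otimes f_j}=\sqrt2\cdot2^{-m_j}\,\psi_j .$$

The two Weyl groups of this pair coincide, so its algebra $\Pr(S)$ is $\mathbb C$. Its elements $\Phi_E$ therefore form a $\tilde B$-orthogonal basis of $(\bigwedge\mathfrak g)^{\mathfrak g}$. By (7), those with $|E|\ge2$ span $((\bigwedge^+\mathfrak g)^{\mathfrak g})^2$. The form $\tilde B$ differs from the usual extension of $B$ only by a sign in each degree. Hence those with $|E|=1$ span $P_\wedge(\mathfrak g)$. That is, $P_\wedge(\mathfrak g)=\operatorname{span}(\psi_j)$.

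Now return to $(\mathfrak g,\theta)$. The projection $\bigwedge\mathfrak g\to\bigwedge\mathfrak p$ carries $\lambda_{\mathfrak g}$ to $\lambda$, since $\lambda_{\mathfrak g}(\mathfrak p)\subset\mathfrak k\wedge\mathfrak p$. So it sends $\psi_j$ to $\phi_{f_j}$. For $j>r$, each $\partial_if_j$ is $\theta$-odd and hence lies in the ideal generated by $\mathfrak p$. Thus $\phi_{f_j}=0$ for $j>r$, and $P=P'$.

This proves (b), (c), (d) and the first sentence of (a).

### Step 6. The group $K$

Inner automorphisms of $\mathfrak g$ fix $P_\wedge(\mathfrak g)$ pointwise. Those that commute with $\theta$ therefore fix $P$ pointwise. They also preserve $\Pr(S)$, the image of the centre of $U(\mathfrak k)$. If $G$ is connected, then $K$ acts by such automorphisms. So does $K=O(2\ell)$ on $\mathfrak{sl}_{2\ell}$. In both cases (b) gives
$$\mathrm{Cl}(\mathfrak p)^K=\mathrm{Cl}(P,\tilde B)\otimes\Pr(S)^K .$$
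If $S$ has one $\mathfrak k$-type, then $\Pr(S)=\mathbb C$.

For $(\mathfrak{sl}_{2\ell},\mathfrak{so}_{2\ell})$, the root systems on $\mathfrak t$ have types $C_\ell$ and $D_\ell$. So there are two points $w\rho$ with $w\in W^1$. They have no zero coordinate and differ by the sign of the last one. The product $\mathrm{Pf}\in R$ of the coordinates separates them, so $\Pr(S)=\mathbb C\oplus\mathbb C\gamma(\mathrm{Pf})$. A reflection in $O(2\ell)$ that changes the sign of the last coordinate negates $\gamma(\mathrm{Pf})$. Hence $\Pr(S)^{O(2\ell)}=\mathbb C$. This completes the proof of (a) and of the theorem. ∎

**Example.** For $(\mathfrak e_6,\mathfrak{sp}_8)$, the $\theta$-odd generators have degrees $5$ and $9$. So $P$ has a basis in degrees $9$ and $17$, and $N=42-26=16$. Here $|W^1|=3$, and $\mathrm{Cl}(\mathfrak p)^{\mathfrak k}\cong\mathrm{Cl}(P,\tilde B)\otimes\mathbb C^3$.

## 5. A by-product: Kostant's Clifford algebra conjecture

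This section is not needed for the theorem. Regard $\mathfrak h\cong\mathfrak h^*$ as a Cartan subalgebra of the Langlands dual $\mathfrak g^\vee$, and extend $B|_{\mathfrak h}$ to an invariant form on $\mathfrak g^\vee$. Let $e\in\mathfrak g^\vee$ be a principal nilpotent element with $[\rho,e]=e$. Put
$$\mathcal F^m=\{y\in\mathfrak h:(\operatorname{ad}e)^{m+1}y=0\}.$$
By [Ko1], $\dim\mathcal F^m$ is the number of indices $j\le\dim\mathfrak h$ with $m_j\le m$.

**Corollary.** *For every $w\in W^1$, the map $\mathrm{hc}_w$ sends the part of $P$ of degree at most $2m+1$ onto $\mathfrak a\cap\mathcal F^m$. Consequently, if $\mathfrak a\cap\mathcal F^m$ is given filtration degree $2m+1$, then $\mathrm{hc}_w:J\to\mathrm{Cl}(\mathfrak a)$ is a surjective filtered homomorphism. It is an isomorphism when $S$ has one $\mathfrak k$-type.*

*Proof.* We first recall an argument of Rohr [Ro2]. Extend $f_j|_{\mathfrak h}$ to an invariant polynomial on $\mathfrak g^\vee$. Its gradient is equivariant, so
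$$\exp(s\operatorname{ad}e)\,\nabla f_j(\rho)=\nabla f_j(\rho-se).$$
The right side has degree at most $m_j$ in $s$, so $\nabla f_j(\rho)\in\mathcal F^{m_j}$. By dimension, the $\nabla f_j(\rho)$ with $m_j\le m$ form a basis of $\mathcal F^m$. Hence the $v_j$ with $j\le r$ and $m_j\le m$ span $\mathfrak a\cap\mathcal F^m$.

Since $\mathrm{hc}_w(\Phi_j)=wv_j$, it remains to see that $w$ fixes $\mathfrak a$ pointwise. Join $\rho$ to $w\rho$ by a generic path inside the open $\mathfrak k$-dominant chamber. Then $w$ is the product of the reflections in the walls crossed. If $\beta$ is a root of $(\mathfrak g,\mathfrak h)$ with $\theta\beta\ne\beta$ and root vector $X$, then $X+\theta X$ is a root vector of $\mathfrak k$ for $\beta|_{\mathfrak t}$. So each wall crossed belongs to a root with $\theta\beta=\beta$, whose reflection fixes $\mathfrak a$.

The remaining assertions follow from (b) and Lemma 1. ∎

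The corollary contains [CGKP2, Theorem 1.2]. For the pair $(\mathfrak g\oplus\mathfrak g,\mathfrak g)$ it is Kostant's Clifford algebra conjecture, proved by Bazlov in type $A$ and in general by Joseph [Jo] and Alekseev–Moreau [AMo].
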